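\documentclass[twocolumn,english,aps,pra,amsfonts,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{babel}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}
\title{Analog quantum simulation of the three-dimensional Dirac equation
with artificial electromagnetic and gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A spinless atom in a modulated gyroid optical lattice is shown to obey the
spinor-4 Dirac equation in three dimensions, with a mass and an
electromagnetic field that can be arbitrary smooth functions of space and time.
The result is proved from the complete Schr\"odinger equation, with an error of
first order in the ratio $\epsilon$ of the lattice step to the size of the wave
packet. Further modulations generate a curved space-time, with an error of
order $\epsilon^{1/3}$. For a shallow lattice, the effective speed of light
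approaches the largest value allowed by the mean speed of the atom.
\end{abstract}
\maketitle

\section{Introduction}

Several predictions of the Dirac equation, such as pair creation by an electric
field or by a changing space-time, involve fields that cannot be produced for
real electrons. Analog quantum simulators bring these regimes to laboratory
scales. Dirac dynamics has been observed in one dimension with trapped
ions~\cite{Gerritsma} and in two dimensions with ultracold atoms~\cite{Tarruell}
and superconducting circuits~\cite{Kang}, and Weyl cones have been realized in a
three-dimensional (3D) optical lattice~\cite{Wang}.

Garreau and Zehnl\'e~\cite{GZ17,GZ19} proposed a particularly economical
simulator, made only of a spinless atom and of a scalar potential modulated in
space and time. Their tilted lattice gives a spinor-4 Dirac equation in 2D with
a static, uniform magnetic field. The derivation keeps one Wannier-Stark ladder
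and its resonant nearest-neighbor couplings, without a bound on the resulting
error. Moreover, for a motion in the $x,z$ plane the matrix
$i\beta\alpha_x\alpha_z$ commutes with the Dirac Hamiltonian, which therefore
splits into two spinor-2 problems. In 3D no such splitting exists for a massive
particle in a general field, and effects governed by $\bs{E}\cdot\bs{B}$ appear.

Three-dimensional simulators have been proposed using a frustrating magnetic
flux and Bragg pulses~\cite{Lepori}, or several hyperfine states with Raman
couplings~\cite{Bermudez,Mazza,Lin}. Curved space-times can be encoded in
position-dependent tunneling amplitudes~\cite{Boada,Minar} or in quantum
walks~\cite{Arrighi}. All these schemes obtain the Dirac equation from a
discrete model. Derivations from the continuous Schr\"odinger equation, with
error bounds, are known in 1D~\cite{Danesi} and for 2D honeycomb
lattices~\cite{FW}, including strain-induced gauge fields~\cite{ZMZ}. In 3D,
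rigorous work has established threefold conical points~\cite{GZZ,DL} and, very
recently, twofold Weyl points in the presence of a periodic magnetic vector
potential~\cite{LW}.

In the present work we use the same ingredients as Ref.~\cite{GZ19}, a spinless
atom and a scalar potential, to obtain the 3D Hamiltonian
\begin{equation}
H_D=c\,\bs{\alpha}\cdot\bs{P}+Q(\bs{R},T),\label{eq:Dirac}
\end{equation}
where $\bs{R}=(X,Y,Z)$ and $T$ are the coordinates of the simulated particle,
$\bs{P}=-i\nabla_{\bs{R}}$, and $Q$ is \emph{any} smooth Hermitian $4\times4$
matrix field. We use the chiral representation
\[
\alpha_j=\begin{pmatrix}\sigma_j&0\\0&-\sigma_j\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&\sigma_0\\\sigma_0&0\end{pmatrix},
\]
with $\sigma_j$ ($j=x,y,z$) the Pauli matrices and $\sigma_0$ the unit matrix.
A particle of mass $m$ and unit charge in an electromagnetic field corresponds
to
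\begin{equation}
Q=\phi-c\,\bs{\alpha}\cdot\bs{A}+\beta mc^2.\label{eq:EM}
\end{equation}
We i) construct a potential that gives independent control of the sixteen
components of $Q$, ii) bound the distance between the exact atomic wave function
and the Dirac solution, with no tight-binding, single-band or rotating-wave
assumption, iii) extend the construction and the bound to curved space-times,
and iv) show that the value of $c$ is asymptotically optimal. We know of no
earlier proof that a Schr\"odinger particle in a scalar potential reproduces the
massive 3D Dirac equation in general external fields.

Some of the ideas come from earlier work. Anderson \emph{et al.}~\cite{Anderson}
obtained a Weyl doublet from four hyperfine states whose momenta form a
tetrahedron. To lowest order our lattice has the same coupling matrix, with
plane waves in place of hyperfine states, and we keep both of its doublets.
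Ma\~nes~\cite{Manes} showed that nonsymmorphic lattice symmetries can enforce
Weyl points for spinless particles. The generation of a mass by a Bragg coupling
between two Weyl points appears in Ref.~\cite{Lepori}, and our error estimate
uses the standard two-scale expansion for Bloch wave packets (see, e.g.,
Ref.~\cite{AP}).

\section{Spinor-4 Dirac quantum simulator in 3D\label{sec:free}}

We begin with the static lattice, which provides the kinetic term of
Eq.~(\ref{eq:Dirac}). Lengths are measured in units of $\mathsf{a}/\pi$, where
$\mathsf{a}$ is the side of the cubic cell, energies in units of
$\pi^2\hbar^2/2\mathsf{M}\mathsf{a}^2$, where $\mathsf{M}$ is the atomic mass,
and $\hbar=1$. With $\bs{r}=(x,y,z)$ and $\bs{p}=-i\nabla_{\bs{r}}$, the
velocity operator is $2\bs{p}$. The Hamiltonian is
\begin{align}
H_0&=p^2+\lambda v_1+\mu v_2,\label{eq:H0}\\
v_1&=-4\sin2x\cos2y+\mathrm{cyc.},\nonumber\\
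v_2&=-8\sin4x\cos2y\sin2z+\mathrm{cyc.},\nonumber
\end{align}
where ``cyc.'' stands for the two terms generated by $x\to y\to z\to x$. Both
functions have body-centered cubic periodicity. The first one is the usual
gyroid function, and the second one is a small correction whose role is
explained below.

We work at the quasimomentum $\bs{K}=(1,1,1)$. The corresponding Bloch functions
form a space $\mathcal{H}$, with the cell average as scalar product. An
orthonormal basis is given by the plane waves
$|\bs{k}\rangle=e^{i\bs{k}\cdot\bs{r}}$ with odd integer components and
\begin{equation}
k_x+k_y+k_z\equiv3\pmod 4.\label{eq:k}
\end{equation}
The lowest level of $p^2$ has energy 3 and contains the four vertices of a
regular tetrahedron, $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. We
call $\Pi_0$ the projector on this level. The next level has energy 11.

The spin of the Dirac particle comes from a lattice symmetry. The potentials
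$v_1$ and $v_2$ are invariant under the half-turn
$(x,y,z)\mapsto(x,-y,\pi/2-z)$. Hence $H_0$ commutes with the operator
$(\Sigma_x\psi)(x,y,z)=-\psi(x,-y,\pi/2-z)$ and with its cyclic images:
\begin{align}
\Sigma_x|\bs{k}\rangle&=-i^{k_z}|k_x,-k_y,-k_z\rangle,\nonumber\\
\Sigma_y|\bs{k}\rangle&=-i^{k_x}|{-k_x},k_y,-k_z\rangle,\label{eq:Sigma}\\
\Sigma_z|\bs{k}\rangle&=-i^{k_y}|{-k_x},-k_y,k_z\rangle.\nonumber
\end{align}
These operators are unitary on $\mathcal{H}$ and $\Sigma_j^2=1$.
Equation~(\ref{eq:k}) implies $k_x-k_z\equiv k_y+3\pmod4$, so that
$\Sigma_x\Sigma_y=i\Sigma_z$, and cyclically. The $\Sigma_j$ thus obey the Pauli
algebra \emph{exactly}, and every level of $H_0$ in $\mathcal{H}$ has even
multiplicity.

For small $\lambda>0$ and $\mu=O(\lambda^2)$, the lowest level splits into two
doublets (see Appendix~\ref{app:doublets}) of energies
\begin{equation}
E_\pm=3\pm\sqrt3\,\lambda+O(\lambda^2).\label{eq:Epm}
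\end{equation}
In each doublet we choose an orthonormal basis
$u_{\pm\uparrow},u_{\pm\downarrow}$ of exact Bloch functions in which $\Sigma_j$
is represented by $\sigma_j$. Let us say that an operator $f$ is of type $0$ if
it commutes with the three $\Sigma$'s, and of type $j$ if it commutes with
$\Sigma_j$ and anticommutes with the other two. Its $2\times2$ blocks have the
same relations with the Pauli matrices, so that for type $\nu=0,x,y,z$
\begin{equation}
\langle u_{\eta s}|f|u_{\eta's'}\rangle=f^{\eta\eta'}(\sigma_\nu)_{ss'},
\qquad\eta,\eta'=\pm,\label{eq:WE}
\end{equation}
where the $f^{\eta\eta'}$ are numbers. Since $p_j$ is of type $j$, the velocity
inside each doublet is
\begin{equation}
\langle u_{\pm s}|2p_j|u_{\pm s'}\rangle=c_\pm(\sigma_j)_{ss'},\label{eq:vel}
\end{equation}
and the real numbers $c_\pm$ do not depend on $j$, by cyclic symmetry.

One finds $c_\pm\to\pm2/\sqrt3$ as $\lambda\to0$: the doublets are isotropic
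Weyl points of opposite chiralities. A Dirac particle requires their speeds to
be exactly equal, and this is the purpose of $v_2$. We prove in
Appendix~\ref{app:doublets} that there is an analytic function
$\mu(\lambda)=O(\lambda^2)$ for which
\begin{equation}
c_+=-c_-\equiv c=\frac{2}{\sqrt3}+O(\lambda^2).\label{eq:c}
\end{equation}
(For $\mu=0$ the mismatch is only $O(\lambda^3)$.) From now on
$\mu=\mu(\lambda)$, and Eq.~(\ref{eq:vel}) gives the two blocks of $c\alpha_j$.

A spinor-4 field $\Psi=(\Psi_{+\uparrow},\Psi_{+\downarrow},\Psi_{-\uparrow},
\Psi_{-\downarrow})^\intercal$ is represented at time $t$ by the atomic wave
packet
\begin{equation}
(J_t\Psi)(\bs{r})=\epsilon^{3/2}\sum_{\eta,s}e^{-iE_\eta t}\,
u_{\eta s}(\bs{r})\,\Psi_{\eta s}(\epsilon\bs{r}),\label{eq:J}
\end{equation}
which extends over about $1/\epsilon$ cells in each direction. The coordinates
of the simulated particle are $\bs{R}=\epsilon\bs{r}$ and $T=\epsilon t$. The
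phases in Eq.~(\ref{eq:J}) remove the splitting
\[
\omega=E_+-E_-
\]
between the two chiralities.

\section{Dirac equation with arbitrary external fields\label{sec:fields}}

We now generate the matrix $Q$. Eight spatial patterns are sufficient:
\begin{align}
f_0&=1,& g_0&=-4\sin2y\cos2z,\nonumber\\
f_x&=-4\cos2y\sin2z,& g_x&=4\cos2x\cos2y,\label{eq:patterns}
\end{align}
together with the cyclic images $f_y,f_z$ of $f_x$ and $g_y,g_z$ of $g_x$. Their
parities under the three half-turns show that $f_\nu$ and $g_\nu$ are of type
$\nu$. Their coefficients in Eq.~(\ref{eq:WE}) are
(Appendix~\ref{app:doublets})
\begin{equation}
f_\nu^{\pm\pm}=1,\quad g_\nu^{\pm\pm}=\pm\frac1{\sqrt3},\quad
|g_\nu^{+-}|=\sqrt{\frac23},\label{eq:coeff}
\end{equation}
up to corrections $O(\lambda)$.

Any Hermitian $Q$ can be written as
\[
Q=\sum_\nu\begin{pmatrix}q_\nu^+\sigma_\nu&q_\nu\sigma_\nu\\
q_\nu^*\sigma_\nu&q_\nu^-\sigma_\nu\end{pmatrix}
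\]
with real $q_\nu^\pm$ and complex $q_\nu$. At each point $(\bs{R},T)$ we define
real amplitudes $a_\nu,b_\nu$ and complex amplitudes $d_\nu$ by
\begin{equation}
a_\nu f_\nu^{\pm\pm}+b_\nu g_\nu^{\pm\pm}=q_\nu^\pm,\qquad
d_\nu\,g_\nu^{+-}=q_\nu,\label{eq:calib}
\end{equation}
using the exact coefficients. According to Eq.~(\ref{eq:coeff}), these linear
equations have a unique solution for small $\lambda$. The perturbation added to
$H_0$ is
\begin{align}
\bar V&=\epsilon\left[W_0+W_1e^{-i\omega t}+W_1^*e^{i\omega t}\right],
\label{eq:V}\\
W_0&=\sum_\nu(a_\nu f_\nu+b_\nu g_\nu),\qquad W_1=\sum_\nu d_\nu g_\nu,
\nonumber
\end{align}
where the patterns are evaluated at $\bs{r}$ and the amplitudes at
$(\epsilon\bs{r},\epsilon t)$. It is a real scalar potential. The term $W_0$
acts inside each doublet, and $W_1$ couples the two doublets resonantly.

For the electromagnetic case, Eq.~(\ref{eq:EM}), let us choose the relative
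phase of the doublets so that $g_0^{+-}>0$. To leading order in $\lambda$,
Eq.~(\ref{eq:V}) is then simply
\begin{align}
\bar V/\epsilon\simeq{}&\phi-8\left(A_x\cos2x\cos2y+\mathrm{cyc.}\right)
\nonumber\\
&-4\sqrt6\,mc^2\sin2y\cos2z\cos\omega t.\label{eq:Vsimple}
\end{align}
Each component of $\bs{A}$ is the local amplitude of one standing-wave pattern,
and the mass is the depth of a modulation of one of the three terms of the
gyroid. The remaining amplitudes provide axial gauge fields, a pseudoscalar
mass, and anomalous magnetic and electric dipole couplings.

We can now state the main result. We write $\|\cdot\|$ for the $L^2$ norm, and
$\|\cdot\|_n$ for the Sobolev norm that includes spatial derivatives up to order
$n$.

\emph{There is a $\lambda_0>0$ such that the following holds for each
$0<\lambda<\lambda_0$. Let $Q(\bs{R},T)$ be Hermitian, smooth, and bounded with
all its derivatives. Let $\Psi$ solve $i\partial_T\Psi=H_D\Psi$, and let $\psi$
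be the exact solution of $i\partial_t\psi=(H_0+\bar V)\psi$ with
$\psi(0)=J_0\Psi(0)$. Then, for all $0<\epsilon\le1$ and $T=\epsilon t\ge0$,}
\begin{equation}
\left\|\psi(t)-J_t\Psi(T)\right\|\le C\,\epsilon\,(1+T)^4\,\|\Psi(0)\|_3,
\label{eq:main}
\end{equation}
\emph{where $C$ depends only on $\lambda$ and on the bounds on $Q$ and its
derivatives.}

The proof is given in Appendix~\ref{app:error}. The bound accounts for all
excited bands, for the counter-rotating terms and for the curvature of the
bands. It also shows that no other Dirac species takes part in the dynamics. In
particular, the time-reversed cones at $-\bs{K}$ are not populated, up to the
stated error.

Unbounded potentials, such as those of uniform fields, are covered on any finite
interval $0\le T\le T_0$ if $\Psi(0)$ has bounded support. The Dirac solution
stays within a distance $cT_0$ of this support, so that $Q$ can be smoothly cut
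off outside a bounded region of space-time without changing $\Psi$.

\section{Dirac equation in curved space-time\label{sec:curved}}

Consider a metric $ds^2=N^2c^2dT^2-\gamma_{ij}dR^idR^j$, where $N$ and the
matrix $\gamma$ depend on $(\bs{R},T)$, are uniformly positive, and are bounded
with all their derivatives. When the spinor is multiplied by
$(\det\gamma)^{1/4}$, its conserved norm becomes the ordinary $L^2$ norm, and
the Dirac Hamiltonian takes the symmetric form~\cite{OST}
\begin{equation}
H_g=\frac c2\sum_{j,l}\{e_{jl}\alpha_l,P_j\}+Q,\qquad e=N\gamma^{-1/2}.
\label{eq:Hg}
\end{equation}
The Hermitian matrix $Q$ contains the mass, the electromagnetic field and the
spin connection. The new feature is the real $3\times3$ matrix $e(\bs{R},T)$,
which need not be diagonal. A uniform rescaling of the simulated time multiplies
$H_g$ by a constant, so we may assume
\begin{equation}
\sum_{j,l}|e_{jl}|\le1/5.\label{eq:small}
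\end{equation}

We obtain $e$ by rotating the spin rapidly, so that $\alpha_j$ is replaced by
its time average. This is the principle of coherent averaging~\cite{HW}. The
average is adjusted by running through a fixed loop at a variable rate, a device
borrowed from convex integration~\cite{Gromov}. On spinors
$\Sigma_j=\mathrm{diag}(\sigma_j,\sigma_j)$, and we take the $2\pi$-periodic
loop
\[
\Gamma(s)=e^{-is\Sigma_z}e^{-3is\Sigma_x}e^{-9is\Sigma_z}.
\]
It defines a rotation matrix $\mathcal{R}(s)$ through
$\Gamma^\dagger\alpha_j\Gamma=\sum_l\mathcal{R}_{jl}\alpha_l$. The nine
functions $\mathcal{R}_{jl}(s)$ have zero mean, are mutually orthogonal, and
have mean squares $n_{jl}\ge1/4$ (Appendix~\ref{app:curved}). The weight
\[
w(s)=1+\sum_{j,l}e_{jl}\mathcal{R}_{jl}(s)/n_{jl}
\]
therefore has mean 1, and $w\ge1/5$ by Eq.~(\ref{eq:small}). We can thus invert
$\theta=\int_0^sw(s')ds'$ and set $U(\theta;\bs{R},T)=\Gamma(s)$. This matrix is
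smooth and $2\pi$-periodic in $\theta$. Since $d\theta=w\,ds$, orthogonality
gives
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}U^\dagger\alpha_jU\,d\theta=\sum_le_{jl}\alpha_l.
\label{eq:average}
\end{equation}

We set $\theta=\Omega T$ and $\dot U=\Omega\partial_\theta U+\partial_TU$, and
build the potential of Eq.~(\ref{eq:V}) from the Hermitian matrix
\begin{equation}
\widetilde Q=i\dot UU^\dagger+UQU^\dagger
+\frac c2\sum_j\{\alpha_j,i(\partial_{R_j}U)U^\dagger\}\label{eq:Qtilde}
\end{equation}
instead of $Q$. The following statement is proved in Appendix~\ref{app:curved}.

\emph{Let $0<\lambda<\lambda_0$, let $e$ and $Q$ be smooth and bounded with all
their derivatives, with $e$ obeying Eq.~(\ref{eq:small}), and let
$\Omega=\epsilon^{-1/3}$. If $i\partial_T\Psi=H_g\Psi$ and
$\psi(0)=J_0\Psi(0)$, then for $0\le T=\epsilon t\le T_0$}
\begin{equation}
\left\|\psi(t)-J_t[U\Psi(T)]\right\|\le C\,\epsilon^{1/3}\,\|\Psi(0)\|_4,
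\label{eq:maincurved}
\end{equation}
\emph{where $C$ depends only on $\lambda$, $T_0$, $e$ and $Q$.}

The factor $U$ is a known local rotation of the spin. It leaves the density of
each chirality unchanged, and equals the identity whenever $\Omega T$ is a
multiple of $2\pi$. The modulation remains weak, with an amplitude of order
$\epsilon\Omega=\epsilon^{2/3}$.

\section{Quantum simulation of 3D Dirac physics\label{sec:physics}}

The spinor can be recovered from the atomic state, because the map $J_t$
preserves scalar products asymptotically (Appendix~\ref{app:error}):
\begin{equation}
\left|\langle J_t\Xi|J_t\Psi\rangle-\langle\Xi|\Psi\rangle\right|
\le C\epsilon\|\Xi\|_1\|\Psi\|_1.\label{eq:iso}
\end{equation}
Together with Eq.~(\ref{eq:main}), this shows that at fixed $T$ the transition
amplitudes of the atom between smooth wave packets equal those of the Dirac
particle up to $O(\epsilon)$. The chirality is simply the label of the doublet.

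As an illustration, we recall a well-known solution that has no planar
counterpart. Take $\phi=0$ and $\bs{A}=(-BY/2,BX/2,-\mathcal{E}T)$, which
describes parallel magnetic and electric fields $B,\mathcal{E}>0$. The spinors
\[
\Psi=e^{-B(X^2+Y^2)/4}e^{ikZ}(\xi_+,0,\xi_-,0)^\intercal
\]
are annihilated by the transverse part of $\bs{\alpha}\cdot(\bs{P}-\bs{A})$, and
the Dirac equation reduces to
\[
i\frac{d}{dT}\begin{pmatrix}\xi_+\\\xi_-\end{pmatrix}=
\begin{pmatrix}c(k+\mathcal{E}T)&mc^2\\mc^2&-c(k+\mathcal{E}T)\end{pmatrix}
\begin{pmatrix}\xi_+\\\xi_-\end{pmatrix}.
\]
For $m=0$ the two chiralities cross zero energy in opposite directions, which is
the spectral flow behind the chiral anomaly~\cite{NN}. For $m\ne0$ this is a
Landau-Zener problem. After a long sweep, a negative-energy state has kept its
chirality, and so acquired a positive energy, with the Sauter-Schwinger
probability $\exp(-\pi m^2c^3/\mathcal{E})$~\cite{Sauter}. For wave packets made
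of these modes, the simulator turns this factor into the probability that the
atom remains in its initial doublet.

Finally, we show that $c$ cannot be increased by a better design. Consider any
simulator in which the spinor components are the envelopes of four orthonormal
Bloch or Floquet-Bloch modes, with a time-averaged velocity matrix equal to
$c\alpha_j$. Write the modes as $\sum_{\bs{k}}\zeta_n^*(\bs{k},t)|\bs{k}\rangle$,
$n=1,\dots,4$. Then
$c\alpha_j=\sum_{\bs{k}}2k_j\overline{\zeta\zeta^\dagger}$, where the bar is the
time average. We multiply by $\alpha_j$, take the trace and sum over $j$. As
$\bs{k}\cdot\bs{\alpha}$ has eigenvalues $\pm|\bs{k}|$,
\[
12c=\sum_{\bs{k}}2\,\overline{\zeta^\dagger(\bs{k}\cdot\bs{\alpha})\zeta}
\le\sum_{\bs{k}}2|\bs{k}|\,\overline{\zeta^\dagger\zeta}=4\bar v,
\]
where $\bar v$ is the mean of the atomic speed $2|\bs{p}|$ over the four modes.
Every such simulator therefore obeys
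\begin{equation}
c\le\bar v/3.\label{eq:speed}
\end{equation}
In our lattice $\bar v=2\sqrt3+O(\lambda^2)$, so that Eq.~(\ref{eq:c}) saturates
this bound up to $O(\lambda^2)$. The same factor 3 relates the step speed to the
speed of light in the tetrahedral Feynman checkerboard~\cite{FJ}.

\section{Conclusion}

A spinless atom in a scalar optical potential can simulate the 3D Dirac equation
with arbitrary smooth electromagnetic fields and in curved space-time, with an
error that provably vanishes for wide wave packets. This extends the planar,
uniform-field simulator of Ref.~\cite{GZ19} without using internal atomic
states.

The results concern wave packets of independent atoms, and not a filled Dirac
sea. We have not evaluated $\lambda_0$ or the constants $C$. Our estimate of $C$
grows as $\lambda\to0$, because the simulated energies must stay small compared
to $\omega$. The choice of experimental parameters, the optical synthesis of
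general 3D amplitude profiles, and the inclusion of interactions are left for
future work.

\appendix

\section{Derivation of the Weyl doublets\label{app:doublets}}

This appendix proves Eqs.~(\ref{eq:Epm}), (\ref{eq:c}) and (\ref{eq:coeff}).
Define the Hermitian operators
\[
\tau_j=\Sigma_jp_j,\qquad h=\tau_x+\tau_y+\tau_z.
\]
Since $p_j$ is of type $j$, the $\tau_j$ commute with all the $\Sigma_l$ and
anticommute with each other. They also commute with $p^2$. On the range of
$\Pi_0$ one has $\tau_j^2=1$, and thus
\begin{equation}
h^2=3,\qquad\{h,\tau_j\}=2,\qquad\tr(\Pi_0h)=0.\label{eq:halg}
\end{equation}

Expanding the patterns of Eq.~(\ref{eq:patterns}) in plane waves gives
\begin{align*}
\Pi_0g_0|\bs{K}\rangle=\Pi_0f_x|\bs{K}\rangle&=-i|1,-1,-1\rangle,\\
\Pi_0g_x|\bs{K}\rangle&=|{-1},-1,1\rangle.
\end{align*}
It follows that, on the range of $\Pi_0$,
\begin{equation}
\Pi_0g_0=\tau_x,\quad\Pi_0f_x=\Sigma_x,\quad\Pi_0g_x=\Sigma_x\tau_y.
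\label{eq:dictionary}
\end{equation}
Indeed, in each identity the two sides agree on $|\bs{K}\rangle$ by
Eq.~(\ref{eq:Sigma}) and are of the same type, while the $\Sigma_j$ map
$|\bs{K}\rangle$ to the other three plane waves. The cyclic images of
Eq.~(\ref{eq:dictionary}) also hold. As $v_1=g_0+\mathrm{cyc.}$, we get
$\Pi_0v_1\Pi_0=h\Pi_0$.

Let $\mu$ be any real-analytic function of $\lambda$ that is $O(\lambda^2)$. By
analytic perturbation theory~\cite{Kato}, the lowest level splits into two
groups obeying Eq.~(\ref{eq:Epm}), whose rank-2 projectors are analytic in
$\lambda$:
\[
\Pi_\pm=\tfrac12(1\pm h/\sqrt3)\Pi_0+O(\lambda).
\]
Each group is exactly degenerate, since multiplicities are even. At $\lambda=0$,
Eq.~(\ref{eq:halg}) gives $\tau_j^{\pm\pm}=\pm1/\sqrt3$, and $\tau_j^2=1$ then
gives $|\tau_j^{+-}|^2=2/3$. With Eq.~(\ref{eq:dictionary}), this proves
Eq.~(\ref{eq:coeff}). Furthermore, Eq.~(\ref{eq:vel}) implies
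\begin{equation}
3c_\pm=\tr(\Pi_\pm h)=\pm2\sqrt3+O(\lambda^2).\label{eq:ctrace}
\end{equation}
There is no linear term because the first-order variation of $\Pi_\pm$ is
off-diagonal with respect to its value at $\lambda=0$, which commutes with $h$.

It remains to choose $\mu$. Treat $\lambda$ and $\mu$ as independent, and let
$\Pi$ be the projector on the four lowest states of $H_0$ in $\mathcal{H}$.
These states are separated from the others by a gap close to 8, and $h$ is
bounded relative to $p^2$. The contour-integral formula for $\Pi$ thus shows
that
\[
F(\lambda,\mu)=\tfrac13\tr(\Pi h)
\]
is analytic near the origin. On the curves considered above, $F=c_++c_-$. In the
plane-wave basis, $v_1$ and $h$ have imaginary matrix elements and $v_2$ has
real ones. Complex conjugation in this basis therefore gives
\begin{equation}
F(-\lambda,\mu)=-F(\lambda,\mu).\label{eq:odd}
\end{equation}

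Put $V=\lambda v_1+\mu v_2$ and $G=(1-\Pi_0)(p^2-3)^{-1}$. The first-order term
of $\Pi$ is $-GV\Pi_0-\Pi_0VG$. From $\Pi^2=\Pi$, the block-diagonal part of its
second-order term is $GV\Pi_0VG-\Pi_0VG^2V\Pi_0$. As $h$ commutes with $\Pi_0$
and $G$, off-diagonal blocks do not contribute to $F$, and up to third-order
terms
\[
3F=\tr\left(\Pi_0VG^2[h,V]\right),\quad
[h,V]=\sum_j\Sigma_j(-i\partial_jV).
\]
The operator under the trace commutes with the $\Sigma_j$, so the trace is four
times its expectation value in $|\bs{K}\rangle$. The three values of $j$
contribute equally, and the two terms proportional to $\lambda\mu$ are complex
conjugates. The coefficient of $\lambda\mu$ in $F$ is thus $8\,\mathrm{Re}\,I$,
with
\[
I=\langle\bs{K}|v_2G^2\Sigma_x(-i\partial_xv_1)|\bs{K}\rangle.
\]
Here $-i\partial_xv_1=8i(\cos2x\cos2y-\sin2z\sin2x)$. The vector
$|\chi\rangle=\Sigma_x(-i\partial_xv_1)|\bs{K}\rangle$ has six components
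outside the lowest level:
\[
\begin{array}{c|ccc}
\bs{k}&\langle\bs{k}|\chi\rangle&\langle\bs{k}|v_2|\bs{K}\rangle&k^2-3\\\hline
(3,-3,-1)&2&-1&16\\
(3,-1,-3)&-2&1&16\\
(-1,-3,-1)&2&1&8\\
(-1,-1,-3)&2&1&8\\
(3,1,-1)&2&0&8\\
(3,-1,1)&2&0&8
\end{array}
\]
Hence $I=-4/256+4/64=3/64$. By Eq.~(\ref{eq:odd}), $F/\lambda$ is analytic and
even in $\lambda$, and we have obtained
\[
F(\lambda,\mu)/\lambda=\tfrac38\mu+O(\lambda^2+\mu^2).
\]
The implicit function theorem provides an analytic $\mu(\lambda)=O(\lambda^2)$
on which $F=0$. With Eq.~(\ref{eq:ctrace}) this proves Eq.~(\ref{eq:c}). The
same expansion gives $F(\lambda,0)=O(\lambda^3)$.

All other levels of $H_0$ in $\mathcal{H}$ lie above $11-O(\lambda)$. We choose
$\lambda_0$ so small that, for $0<\lambda<\lambda_0$, Eq.~(\ref{eq:c}) holds
with $c>0$, Eqs.~(\ref{eq:calib}) are uniquely solvable, $\omega>0$, and neither
$E_++\omega$ nor $E_--\omega$ is a level of $H_0$ in $\mathcal{H}$.

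\section{Derivation of the error bound\label{app:error}}

We prove an estimate that also serves in the curved case. Let $\Psi(\bs{R},T)$
be any spinor field that is continuous in $T$ for the norm $\|\cdot\|_3$ and
continuously differentiable for the norm $\|\cdot\|_1$. It need not solve the
Dirac equation, and we call $\rho=(i\partial_T-H_D)\Psi$ its defect. Define
\[
\mathcal{N}=M^2\|\Psi\|_3+M\|\partial_T\Psi\|_1+M'\|\Psi\|,
\]
where $M\ge1$ bounds $Q$ and its spatial derivatives up to second order, and
$M'$ bounds $\partial_TQ$. We claim that, if $\psi(0)=J_0\Psi(0)$,
\begin{align}
\|\psi(t)-J_t\Psi(T)\|\le{}&C\int_0^T\|\rho(T')\|\,dT'\nonumber\\
&+C\epsilon(1+T)\sup_{[0,T]}\mathcal{N},\label{eq:stability}
\end{align}
with $C$ depending only on $\lambda$.

Write $\bar V=\epsilon W$. On a function of $(\bs{r},t,\bs{R},T)$ evaluated at
$\bs{R}=\epsilon\bs{r}$, $T=\epsilon t$, the operator $i\partial_t-H_0-\bar V$
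acts exactly as $L_0+\epsilon L_1-\epsilon^2P^2$, where
\[
L_0=i\partial_t-H_0,\qquad L_1=i\partial_T-2\bs{p}\cdot\bs{P}-W.
\]
Let $\varphi_\pm=\sum_su_{\pm s}(\bs{r})\Psi_{\pm s}(\bs{R},T)$ and
$\Phi_0=\sum_\pm e^{-iE_\pm t}\varphi_\pm$. Then $L_0\Phi_0=0$, and
\[
(2\bs{p}\cdot\bs{P}+W)\Phi_0=\sum_Ee^{-iEt}S_E
\]
contains only four frequencies:
\begin{align*}
S_{E_+}&=(2\bs{p}\cdot\bs{P}+W_0)\varphi_++W_1\varphi_-,\\
S_{E_-}&=(2\bs{p}\cdot\bs{P}+W_0)\varphi_-+W_1^*\varphi_+,\\
S_{E_++\omega}&=W_1\varphi_+,\qquad S_{E_--\omega}=W_1^*\varphi_-.
\end{align*}
As functions of $\bs{r}$, they all belong to $\mathcal{H}$.
Equations~(\ref{eq:WE})--(\ref{eq:c}) and (\ref{eq:calib}) give
\begin{equation}
\Pi_\pm S_{E_\pm}=\sum_su_{\pm s}\,(H_D\Psi)_{\pm s}.\label{eq:resonant}
\end{equation}
Let $G_E$ be equal to $(H_0-E)^{-1}$ on the orthogonal complement of the kernel
of $H_0-E$ in $\mathcal{H}$, and to zero on this kernel. The kernel is the
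doublet for $E=E_\pm$, and is trivial for the other two frequencies. Set
\[
\Phi_1=-\sum_Ee^{-iEt}G_ES_E.
\]
Then $L_0\Phi_1$ cancels all the terms $S_E$ in $L_1\Phi_0$ except the
projections~(\ref{eq:resonant}), so that
\[
L_0\Phi_1+L_1\Phi_0=\sum_{\eta,s}e^{-iE_\eta t}u_{\eta s}\rho_{\eta s}.
\]
The function $\psi_1=\epsilon^{3/2}(\Phi_0+\epsilon\Phi_1)$ thus satisfies the
identity
\begin{align}
(i\partial_t&-H_0-\bar V)\psi_1=\epsilon J_t\rho\nonumber\\
&+\epsilon^2\,\epsilon^{3/2}
\left(L_1\Phi_1-P^2\Phi_0-\epsilon P^2\Phi_1\right).\label{eq:residual}
\end{align}

Every term above is a finite sum of products $e^{-iEt}b(\bs{r})\xi(\bs{R},T)$.
The functions $b$ are obtained from the $u_{\eta s}$ by applying $p_j$, $f_\nu$,
$g_\nu$ and $G_E$. They are smooth Bloch functions, by elliptic regularity, and
are therefore bounded by a constant that depends only on $\lambda$. A change of
variables gives
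\[
\|\epsilon^{3/2}b(\bs{r})\xi(\epsilon\bs{r})\|\le\sup|b|\;\|\xi\|.
\]
The amplitudes in $W$ are linear in the entries of $Q$, so the envelopes $\xi$
in $\Phi_1$ are of the form $P_j\Psi_n$ or $Q_{kl}\Psi_n$. Omitting indices,
those in the last line of Eq.~(\ref{eq:residual}) are
\begin{gather*}
\partial_TP\Psi,\quad\partial_T(Q\Psi),\quad P^2\Psi,\quad P(Q\Psi),\\
QP\Psi,\quad Q^2\Psi,\quad P^3\Psi,\quad P^2(Q\Psi).
\end{gather*}
All of them have norm at most $C\mathcal{N}$. Consequently
$\|\psi_1-J_t\Psi\|\le C\epsilon\mathcal{N}$, and the right-hand side of
Eq.~(\ref{eq:residual}) has norm at most
$C\epsilon\|\rho\|+C\epsilon^2\mathcal{N}$. The potential is real and bounded,
so the exact evolution is unitary. By Duhamel's formula, $\|\psi-\psi_1\|$ is at
most its initial value plus the integral of this norm over the time
$t=T/\epsilon$. This proves Eq.~(\ref{eq:stability}).

Suppose now that $\Psi$ solves the Dirac equation, so that $\rho=0$. A spatial
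derivative $\partial^a$ of order $n$ obeys
\[
i\partial_T\partial^a\Psi=H_D\partial^a\Psi+[\partial^a,Q]\Psi,
\]
and the last term has norm at most $C\|\Psi\|_{n-1}$. Since $\|\Psi\|$ is
conserved, induction on $n$ gives $\|\Psi(T)\|_n\le C(1+T)^n\|\Psi(0)\|_n$. The
equation also gives $\|\partial_T\Psi\|_1\le C\|\Psi\|_2$. Hence
$\mathcal{N}\le C(1+T)^3\|\Psi(0)\|_3$, and Eq.~(\ref{eq:main}) follows from
Eq.~(\ref{eq:stability}).

To obtain Eq.~(\ref{eq:iso}), note that
$u_{\eta s}^*u_{\eta's'}-\delta_{\eta\eta'}\delta_{ss'}$ is smooth and periodic,
with zero mean. It is therefore the divergence of a bounded periodic vector
field. In $\langle J_t\Xi|J_t\Psi\rangle$, the Kronecker symbols give
$\langle\Xi|\Psi\rangle$. In the remainder, an integration by parts moves the
divergence to the envelopes and produces the factor $\epsilon$.

\section{Averaging over the spin rotation\label{app:curved}}

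Let $c_i$ and $s_i$ ($i=1,2,3$) denote here the cosines and sines of the Euler
angles $2s$, $6s$ and $18s$. Then
\[
\mathcal{R}=\begin{pmatrix}
c_1c_3-s_1c_2s_3&-c_1s_3-s_1c_2c_3&s_1s_2\\
s_1c_3+c_1c_2s_3&c_1c_2c_3-s_1s_3&-c_1s_2\\
s_2s_3&s_2c_3&c_2
\end{pmatrix}.
\]
A product of at most two entries contains only the harmonics
$e^{2is(n_1+3n_2+9n_3)}$ with $|n_i|\le2$. The exponent vanishes only for
$n_1=n_2=n_3=0$, so the three angles can be averaged independently. The thirteen
monomials in $\mathcal{R}$ are distinct and nonconstant, hence orthogonal and of
zero mean. The same is then true of the nine entries, whose mean squares are
$3/8$, $1/4$ or $1/2$. These are the properties used in Sec.~\ref{sec:curved}.

Since $w\ge1/5$ and $U$ is periodic in $\theta$, all derivatives of $U$ with
respect to $(\theta,\bs{R},T)$ are bounded. Define
\[
\Lambda_j=cU^\dagger\alpha_jU,\qquad
H(\theta)=\frac12\sum_j\{\Lambda_j,P_j\}+Q.
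\]
Using $UP_jU^\dagger=P_j+i(\partial_{R_j}U)U^\dagger$ and
Eq.~(\ref{eq:Qtilde}), one finds for any spinor field $\Xi$, at
$\theta=\Omega T$,
\begin{equation}
\Big(i\frac d{dT}-c\,\bs{\alpha}\cdot\bs{P}-\widetilde Q\Big)U\Xi
=U\Big(i\frac d{dT}-H(\theta)\Big)\Xi.\label{eq:frame}
\end{equation}
By Eq.~(\ref{eq:average}), the average of $H(\theta)$ over $\theta$ is $H_g$.
Therefore
\[
\mathcal{B}(\theta)=\int_0^\theta\left[H(\theta')-H_g\right]d\theta'
\]
is periodic in $\theta$. It is a first-order differential operator whose
coefficients are bounded with all their derivatives. Let
$i\partial_T\Psi=H_g\Psi$, and choose $\Xi=\Psi-i\Omega^{-1}\mathcal{B}\Psi$.
Then
\begin{equation}
\Big(i\frac d{dT}-H(\theta)\Big)\Xi=
\frac1\Omega\left[\partial_T(\mathcal{B}\Psi)+iH(\theta)\mathcal{B}\Psi\right],
\label{eq:defect}
\end{equation}
where $\partial_T$ is taken at fixed $\theta$.

The operator $H_g$ is symmetric, and its commutator with a spatial derivative of
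order $n$ is of order $n$. Gr\"onwall's inequality thus gives
$\|\Psi(T)\|_4\le C\|\Psi(0)\|_4$ for $T\le T_0$, and the equation gives the
same bound for $\|\partial_T\Psi\|_3$.

We now apply Eq.~(\ref{eq:stability}) to the matrix $\widetilde Q$ and the field
$U\Xi$. This field equals $\Psi(0)$ at $T=0$, where $U=1$ and $\mathcal{B}=0$.
By Eqs.~(\ref{eq:frame}) and (\ref{eq:defect}), its defect obeys
$\|\rho\|\le C\Omega^{-1}\|\Psi(0)\|_4$. For $\Omega\ge1$ we also have
$M\le C\Omega$, $M'\le C\Omega^2$, and
\[
\|U\Xi\|_3+\frac1\Omega\Big\|\frac{d(U\Xi)}{dT}\Big\|_1\le C\|\Psi(0)\|_4,
\]
so that $\mathcal{N}\le C\Omega^2\|\Psi(0)\|_4$. Finally,
$\|\Xi-\Psi\|\le C\Omega^{-1}\|\Psi(0)\|_4$. Altogether,
\[
\|\psi(t)-J_t[U\Psi(T)]\|\le
C\left(\Omega^{-1}+\epsilon\Omega^2\right)\|\Psi(0)\|_4,
\]
which is Eq.~(\ref{eq:maincurved}) for $\Omega=\epsilon^{-1/3}$.

\end{document}
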